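\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmrk}[thm]{Remark}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\ov}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
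\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}

\title{A Dichotomy for the Energy Levels of a Modular Invariant Partition Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Our aim in this paper is to show that modular invariance forces a non rational conformal field theory to have many distinct energy levels. We prove that either the energies occupy finitely many classes modulo $\Z$, or the number of classes occupied below energy $E$ is not $O(E^{1/6})$. When spins and multiplicities are integers, the first case occurs exactly when the partition function is a finite sum of products of modular functions for a congruence subgroup. It follows that in a non rational compact unitary theory the distinct scaling dimensions of any fixed spin satisfy $\liminf \D_n^{1/6}(\D_{n+1}-\D_n) = 0$. No twist gap is assumed, and the chiral algebra is arbitrary. The free boson, treated at the end, shows that the exponent $1/6$ cannot be raised to $1$.
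\end{abstract}

\section{Introduction}

In \cite{Cardy} Cardy observed that modular invariance of the partition function of a two dimensional conformal field theory (CFT) governs the growth of its number of states. Soon afterwards Anderson and Moore \cite{AM} and Vafa \cite{Vafa} found that it also governs the arithmetic of the spectrum of a rational theory, see Theorem \ref{AMthm} below. Later Zhu \cite{Zhu} proved modular invariance of the characters of a $C_2$-cofinite rational vertex operator algebra, and Dong, Lin and Ng \cite{DLN} showed, in the self-dual case, that these characters are modular functions for a congruence subgroup. So the energies of a rational theory fill out finitely many arithmetic progressions, and are enormously degenerate. Non rational theories are expected to behave quite differently. Theorem \ref{mainthm} below confirms this, and shows that there is a polynomial gap between the two kinds of behaviour.

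Let $\HH$ be the upper half plane and write $e(z) = e^{2\pi i z}$. The partition function of a compact CFT with central charges $c$ and $\ov{c}$ is
\begin{align} \label{Zdef}
Z(\tau, \si) = \tr e\big((L_0 - c/24)\tau + (\ov{L}_0 - \ov{c}/24)\si\big) = \sum_{(x, x')} a(x, x')\, e(x\tau + x'\si),
\end{align}
where $\tau, \si \in \HH$. The physical torus corresponds to $\si = -\ov{\tau}$. We call $x + x'$ the energy of the term $(x, x')$.

We use the name \emph{partition function} for any convergent series of this shape in which the exponents are bounded below, the differences $x - x'$ are rational with bounded denominator, the multiplicities $a(x, x')$ are at least $1$, and $Z(-1/\tau, -1/\si) = Z(\tau, \si)$ (see Definition \ref{PFdefn}). We say $Z$ is \emph{integral} if all $x - x'$ and all multiplicities are integers. We say $Z$ is \emph{rational} if it is a finite sum $\sum_i \chi_i(\tau) \psi_i(\si)$ in which the $\chi_i$ and $\psi_i$ are holomorphic on $\HH$, meromorphic at the cusps, and invariant under a congruence subgroup of $SL_2(\Z)$.

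\begin{thm}[Anderson and Moore] \label{AMthm}
If the partition function of a modular invariant CFT is a finite sum of holomorphically factorized terms, then the central charge and all conformal weights are rational numbers.
\end{thm}

Less is known about the fine structure of the spectrum outside the rational case. Mukhametzhanov and Zhiboedov \cite{MZ} conjectured that in a unitary theory with $c > 1$ the gaps between dimensions of Virasoro primaries are asymptotically at most $1$. This was proved by Ganguly and Pal \cite{GP} and by Mukhametzhanov and Pal \cite{MP}. The latter authors also showed that at fixed spin the gaps are asymptotically at most $2$. These bounds apply to rational theories too, so they do not separate the two cases. To obtain gaps that tend to zero, Pal, Qiao and van Rees \cite{PQR} assumed a twist gap. This means that both conformal weights of the non vacuum Virasoro primaries are bounded away from zero.

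\begin{thm}[Pal, Qiao, and van Rees] \label{PQRthm}
Consider a unitary CFT with $c > 1$, a unique vacuum, and a twist gap. Fix a bounded open interval of weights above $(c-1)/24$. Then the largest gap between the Virasoro primaries of spin $J$ whose smaller weight lies in this interval is $o(J^{-1/4+\delta})$ as $J \rightarrow \infty$, for every $\delta > 0$.
\end{thm}

The proof isolates the Virasoro vacuum character in the dual channel. It does not apply to a theory with further conserved currents, or to one whose twists accumulate at zero, and the familiar non rational theories are of this kind. At $c = 1$ the theories have been classified outright by Eberhardt and Levine \cite{EL}. For a general non rational theory we know of no earlier result which produces even one pair of distinct dimensions closer than a prescribed distance.

In this paper we make no assumption on the vacuum sector. Let $K(E)$ be the number of classes modulo $\Z$ occupied by the energies of $Z$ that are at most $E$.

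\begin{thm}[Main Theorem] \label{mainthm}
Let $Z$ be a partition function. Then either $K(E)$ is bounded, or
\begin{align} \label{limsup}
\limsup_{E \rightarrow \infty} \frac{K(E)}{E^{1/6}} = \infty.
\end{align}
If $Z$ is integral, then $K(E)$ is bounded if and only if $Z$ is rational. In particular an integral partition function with $K(E) = O(E^{1/6})$ is rational.
\end{thm}

\begin{cor} \label{gapcor}
Consider a compact unitary CFT with $c, \ov{c} > 0$ and integer spins, whose partition function is integral and not rational. Fix $J \in \Z$, and let $\D_1 < \D_2 < \ldots$ be the distinct scaling dimensions of the states of spin $J$. Then the number of $\D_n$ in $[X, X+2)$ is not $O(X^{1/6})$, and
\[
\liminf_{n \rightarrow \infty} \D_n^{1/6} (\D_{n+1} - \D_n) = 0.
\]
\end{cor}

Some comments are in order. The dichotomy does not use integrality or unitarity. For instance it applies to the Neveu-Schwarz sector of a fermionic theory, where $x - x' \in \frac{1}{48}\Z$.

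Theorem \ref{mainthm} contains a strong converse to Theorem \ref{AMthm}. If the energies of an integral partition function are rational, and those below $E$ have a common denominator of size $O(E^{1/6})$, then the partition function is rational.

We obtain (\ref{limsup}) as a limit superior, and we do not know whether $K(E)$ must be large for all large $E$. We do not expect the exponent $1/6$ to be optimal. Rationality in this paper is a property of the series $Z$, and we make no claim about representations of the chiral algebra. Finally Corollary \ref{gapcor} concerns the smallest gaps among all states, descendants included. So it does not supersede Theorem \ref{PQRthm} where that theorem applies.

The idea of the proof is as follows. Suppose that new classes keep appearing, but slowly. A linear combination of translates of $Z$ removes all terms of energy below about $N$ and keeps a term of energy $N$. The resulting series $F$ has positive coefficients. Since few classes occur in the dual channel, $F$ nearly satisfies a short linear recurrence at the cusp $0$. This makes $F$ exponentially smaller than expected on a horizontal segment, and a harmonic measure estimate then contradicts positivity. The main difficulty is that a new class may be arbitrarily close to an old one. We overcome it by building the linear combination from weighted Fekete points.

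The paper is organized as follows. Section \ref{definitions} fixes notation, and Section \ref{polys} contains the lemmas on polynomials. The dichotomy is proved in Section \ref{filtered}. Sections \ref{integer} and \ref{factor} treat the case of bounded $K$. There we follow the arithmetic algebraization method of Andr\'{e} \cite{Andre} and of Calegari, Dimitrov and Tang \cite{CDT}, and we use the unbounded denominators theorem of \cite{CDT}. Corollary \ref{gapcor} is deduced in Section \ref{spacing}. In Section \ref{boson} we work out the example of the free boson.

\section{Basic definitions} \label{definitions}

We put $\G = SL_2(\Z)$ and $q = e(\tau)$. The modular invariant $j = q^{-1} + 744 + \ldots$ has integer coefficients. For a polynomial $P$ we write $\|P\|$ for the sum of the absolute values of its coefficients, so that $\|PQ\| \leq \|P\| \|Q\|$.

\begin{defn} \label{PFdefn}
A \emph{partition function} is a series
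\[
Z(\tau, \si) = \sum_{(x, x') \in \Sigma} a(x, x')\, e(x\tau + x'\si),
\]
indexed by a nonempty countable set $\Sigma \subseteq \R^2$, with the following properties.
\begin{description}
\item[Z1] There are $\kappa \geq 0$ and a positive integer $s$ such that $x, x' \geq -\kappa$ and $x - x' \in \frac{1}{s}\Z$ for all $(x, x') \in \Sigma$.

\item[Z2] Each $a(x, x')$ is a real number $\geq 1$, and the series converges absolutely on $\HH \times \HH$.

\item[Z3] $Z(-1/\tau, -1/\si) = Z(\tau, \si)$.
\end{description}
It is \emph{integral} if we may take $s = 1$ and all $a(x, x')$ are integers.
\end{defn}

It is enough to know {\bf Z3} on the locus $\si = -\ov{\tau}$, since a holomorphic function on $\HH \times \HH$ that vanishes there is zero. The axioms are symmetric in $\tau$ and $\si$.

We refer to the elements of $\Sigma$ as \emph{states}. In a sum over states we write $a$ for $a(x, x')$ and $E$ for the energy $x + x'$. By {\bf Z2} only finitely many states have energy below a given bound.

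We shall often use the inequality
\begin{align} \label{compare}
e^{-2\pi x v'} \leq e^{2\pi \kappa (v' - v)} e^{-2\pi x v} \quad \text{for $x \geq -\kappa$ and $0 < v \leq v'$}.
\end{align}
Together with {\bf Z3} it gives Cardy's upper bound
\begin{align} \label{cardy}
Z(iv, iv) = Z(i/v, i/v) \leq e^{4\pi \kappa / v} Z(i, i) \quad \text{for $0 < v \leq 1$}.
\end{align}

\begin{defn} \label{phasedefn}
Put $t = 2s$. The \emph{phase} of a state is
\[
\om = e(sE) = e(tx) = e(tx'),
\]
the three expressions being equal by {\bf Z1}. Let $\Om$ be the set of all phases. For $\om \in \Om$ let $n(\om)$ be the least energy of a state of phase $\om$, or $1$ if that energy is less than $1$. Let $\Om_N = \{\om \in \Om \mid n(\om) \leq N\}$.
\end{defn}

A phase determines the energy modulo $\frac{1}{s}\Z$. Hence $|\Om_N| \leq K(N) \leq s|\Om_N|$ for $N \geq 1$, and $K$ is bounded if and only if $\Om$ is finite.

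\section{Polynomials on the unit circle} \label{polys}

Throughout the paper $\eps = 1/100$. Our first lemma produces a polynomial which separates one phase from all appreciably earlier ones. Its bounds do not depend on the distances between phases. The proof is a weighted form of the classical construction of Fekete points (see \cite{Ransford}, Section 5.5).

\begin{lemma} \label{fekete}
Suppose $\Om$ is infinite. There are arbitrarily large $N$ for which there exists a polynomial $P$, of degree at most $K(N)^2$, such that
\begin{enumerate}[(a)]
\item $P(\om_0) = 1$, where $\om_0$ is the phase of some state of energy $N$,

\item $P(\om) = 0$ for all $\om \in \Om_{(1-\eps)N}$,

\item $|P(\om)| \leq (200\, n(\om))^{K(N)}$ for all $\om \in \Om$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k \geq 2$. For a subset $B \subseteq \Om$ with $k$ elements put
\[
V(B) = \prod_{\{\om, \om'\} \subseteq B} |\om - \om'| \prod_{\om \in B} n(\om)^{-1},
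\]
the first product being over pairs of distinct elements. We have $0 < V(B) \leq 2^{k^2} / \max_B n$, and each $\Om_N$ is finite. So $V$ attains its maximum, at $B$ say. Choose $\om_0 \in B$ with $N = n(\om_0)$ as large as possible. Then $k \leq K(N)$, so $N \rightarrow \infty$ as $k \rightarrow \infty$. Once $N > 1$ there is a state of phase $\om_0$ and energy $N$.

Let $\ell$ be the polynomial of degree $k-1$ which equals $1$ at $\om_0$ and vanishes on the rest of $B$. Replacing $\om_0$ by a phase $\om \notin B$ multiplies $V(B)$ by $|\ell(\om)| N / n(\om)$. By maximality
\[
|\ell(\om)| \leq n(\om) / N,
\]
and this inequality clearly holds for $\om \in B$ too. In particular $|\ell(\om')| \leq 1 - \eps$ for $\om' \in \Om_{(1-\eps)N}$. We set
\[
P(z) = \prod_{\om' \in \Om_{(1-\eps)N}} \frac{\ell(z) - \ell(\om')}{1 - \ell(\om')}.
\]
There are at most $K(N)$ factors, each of degree $k - 1 < K(N)$. Properties (a) and (b) are immediate. At $z = \om$ each factor has modulus at most $(n(\om) + 1)/\eps \leq 200\, n(\om)$, which gives (c).
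\end{proof}

The coefficients of $P$ may be very large. The next lemma lets us absorb them.

\begin{lemma} \label{roots}
Let $P \neq 0$ be a polynomial of degree $d$. There is a polynomial $P^*$ of degree $d$, with $P^*(0) = 1$ and all roots on the unit circle, such that
\[
\|P\|\, |P^*(z)| \leq 8^d |P(z)| \quad \text{for $|z| = 1$}.
\]
\end{lemma}

\begin{proof}
Write $P = b \prod (z - \rho)$, so that $\|P\| \leq |b| \prod (1 + |\rho|)$. Let $\rho^*$ be a point of the unit circle nearest to $\rho$, and put $P^* = \prod (1 - z/\rho^*)$. It suffices to show that
\[
(1 + |\rho|)\, |z - \rho^*| \leq 8 |z - \rho| \quad \text{for $|z| = 1$}.
\]
If $|\rho| \leq 3$ this follows from $|z - \rho^*| \leq |z - \rho| + |\rho - \rho^*| \leq 2|z - \rho|$. If $|\rho| > 3$ the left hand side is at most $2(1 + |\rho|) \leq 4(|\rho| - 1) \leq 4|z - \rho|$.
\end{proof}

\begin{lemma} \label{lacunary}
Let $D \geq 1$ be an integer. Let $Q$ be a polynomial of degree at most $D$, with $Q(0) = 1$ and all roots on the unit circle. Then $Q$ has a multiple of the form
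\begin{align} \label{Rform}
R(z) = 1 + \sum_{l = 3D}^{4D-1} r_l z^l,
\end{align}
with $\|R\| \leq 32^D$ and $|R(z)| \leq 16^D |Q(z)|$ for $|z| = 1$.
\end{lemma}

\begin{proof}
Let $\tilde{Q}$ be the truncation of the power series $1/Q$ modulo $z^{3D}$, and put $R = Q\tilde{Q}$. This has the form (\ref{Rform}). The coefficients of $1/Q$ are dominated by those of $(1-z)^{-D}$, so $\|\tilde{Q}\| \leq \binom{4D-1}{D} \leq 16^D$. Also $\|Q\| \leq 2^D$.
\end{proof}

\subsection{Translations at the cusp $0$}

To an integer $D \geq 1$ we attach a height and a horizontal segment:
\begin{align} \label{segment}
y = \frac{1}{10 t D} \quad \text{and} \quad I = \{\xi y + iy \mid 2 \leq \xi \leq 3\}.
\end{align}
For $\tau \in \HH$ we write $w = -1/\tau$ and $\tau_l = -1/(w + tl)$. The range of $l$ in (\ref{Rform}) was chosen so that $\tau \mapsto \tau_l$ at least doubles the height of each point of $I$.

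\begin{lemma} \label{geometry}
Let $\tau \in I$ and $3D \leq l \leq 4D$. Then
\[
\frac{1}{10y} \leq \im w \leq \frac{1}{5y} \quad \text{and} \quad 2y \leq \im \tau_l \leq |\tau_l| \leq 10y.
\]
\end{lemma}

\begin{proof}
We have $yw = \la(-\xi + i)$ where $\la = 1/(1 + \xi^2) \in [\frac{1}{10}, \frac{1}{5}]$. This gives the first claim. Both $\la \xi$ and $ytl$ lie in $[\frac{3}{10}, \frac{2}{5}]$, so
\[
\la^2 \leq |y(w + tl)|^2 \leq \tfrac{1}{100} + \la^2 \leq \la/2.
\]
Hence $\im \tau_l = y\la / |y(w + tl)|^2 \geq 2y$ and $|\tau_l| \leq y/\la \leq 10y$.
\end{proof}

\section{Filtered partition functions} \label{filtered}

In this section we establish the first assertion of Theorem \ref{mainthm}, in the following form.

\begin{thm} \label{dichotomy}
Let $Z$ be a partition function. Suppose there is a constant $A$ such that $K(E) \leq A E^{1/6}$ for all $E \geq 1$. Then $\Om$ is finite.
\end{thm}

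We argue by contradiction, and suppose for the rest of the section that $\Om$ is infinite. Take $N$ and $P$ as in Lemma \ref{fekete}, with $N$ sufficiently large, and let $d \leq A^2 N^{1/3}$ be the degree of $P$. Implied constants depend only on $Z$ and $A$. We define
\[
F(\tau, \si) = \sum_{\text{states}} a\, |P(\om)|^2 e(x\tau + x'\si) \quad \text{and} \quad \Phi(v) = F(iv, iv).
\]
Proposition \ref{size} determines the size of $F$ on the imaginary axis. Proposition \ref{recurrence} gives an approximate recurrence for $F$, and Proposition \ref{small} uses it to show that $F$ is small on a segment. These facts are then shown to be incompatible.

On the unit circle we have $|P(z)|^2 = \sum_{|k| \leq d} p_k z^k$ with $\sum |p_k| \leq \|P\|^2$. Since $\om = e(tx) = e(tx')$,
\begin{align} \label{translates}
F(\tau, \si) = \sum_{|k| \leq d} p_k Z(\tau, \si + tk) = \sum_{|k| \leq d} p_k Z(\tau + tk, \si).
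\end{align}
It is essential that the translations can be placed in either variable.

\begin{prop} \label{size}
We have
\begin{enumerate}[(a)]
\item $\log \Phi(v) \leq O(v^{-1} + N^{1/5})$ for $N^{-2} \leq v \leq 1$,

\item $-2\pi N v \leq \log \Phi(v) \leq -2\pi (1-\eps) N v + O(N^{1/2})$ for $v \geq N^{-1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $K = K(N)$. By Lemma \ref{fekete} (b), a state that contributes to $F$ has $E \geq n(\om) > (1-\eps)N$. For such a state Lemma \ref{fekete} (c) gives
\[
|P(\om)|^2 \leq (200E)^{2K} \leq (400K/v)^{2K} e^{vE}.
\]
Therefore $\Phi(v) \leq (400K/v)^{2K} Z(iv/2, iv/2)$. For $v \geq N^{-2}$ the logarithm of the first factor is $O(N^{1/6} \log N)$. So (a) follows from (\ref{cardy}).

The lower bound in (b) comes from the state in Lemma \ref{fekete} (a), whose multiplicity is at least $1$. For the upper bound put $v_0 = N^{-1/2}$. Then $\Phi(v) \leq e^{-2\pi(1-\eps)N(v - v_0)} \Phi(v_0)$, and we apply (a) to $\Phi(v_0)$.
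\end{proof}

Now let $D = \lceil N^{2/5} \rceil$, and let $y$ and $I$ be as in (\ref{segment}). Thus $y$ has order $N^{-2/5}$.

\begin{prop} \label{recurrence}
There is a polynomial $R$ of the form (\ref{Rform}), with $\|R\| \leq 32^D$, such that
\[
\Big| F(\tau, \si) + \sum_l r_l F(\tau_l, \si) \Big| \leq e^{-N} \quad \text{and} \quad \Big| F(\si, \tau) + \sum_l r_l F(\si, \tau_l) \Big| \leq e^{-N}
\]
whenever $\tau \in I$, $\im \si \geq y$, and $|\si| \leq 10y$.
\end{prop}

\begin{proof}
Put $N' = N^{9/4}$ and $u = N^{-11/10}$. With $P^*$ as in Lemma \ref{roots}, let
\[
Q(z) = P^*(z)^2 \prod_{\om \in \Om_{N'}} (1 - z/\om).
\]
Its degree is at most $2A^2 N^{1/3} + A N^{3/8} \leq D$. Let $R$ be the multiple of $Q$ given by Lemma \ref{lacunary}. Then $R$ vanishes on $\Om_{N'}$, so a state with $R(\om) \neq 0$ has $E > N'$. For every phase $\om$ we have
\begin{align} \label{absorb}
|R(\om)| \sum_k |p_k| \leq 16^D\, 2^D\, \|P\|^2 |P^*(\om)|^2 \leq 32^D\, 64^d\, |P(\om)|^2 \leq 256^D |P(\om)|^2,
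\end{align}
where the last step uses $2d \leq D$.

Write $\si_k = -1/(\si + tk)$. The first expression in (\ref{translates}) and {\bf Z3} give $F(\tau_l, \si) = \sum_k p_k Z(w + tl, \si_k)$. This holds for $l = 0$ too, with $\tau_0 = \tau$. Since $e(x t l) = \om^l$ we obtain
\begin{align} \label{dual}
F(\tau, \si) + \sum_l r_l F(\tau_l, \si) = \sum_k p_k \sum_{\text{states}} a\, R(\om)\, e(xw + x'\si_k).
\end{align}
For $|k| \leq d$ we have
\[
\frac{y}{(td + 1)^2} \leq \im \si_k \leq \frac{1}{y}.
\]
The lower bound is at least a constant times $N^{-16/15}$, so it exceeds $u$. By Lemma \ref{geometry} we also have $u \leq \im w \leq 1/y$. Hence (\ref{compare}) yields
\[
|e(xw + x'\si_k)| \leq e^{4\pi\kappa/y} e^{-2\pi u E}.
\]
Using (\ref{absorb}), we see that the modulus of (\ref{dual}) is at most
\[
256^D e^{4\pi\kappa/y} \sum_{E > N'} a\, |P(\om)|^2 e^{-2\pi u E} \leq 256^D e^{4\pi\kappa/y} e^{-\pi u N'} \Phi(u/2).
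\]
By Proposition \ref{size} (a) the logarithm of the right hand side is at most $-\pi N^{23/20} + O(N^{11/10})$, which is less than $-N$. This is the first inequality. The second is proved in the same way, with the same $R$, from the second expression in (\ref{translates}).
\end{proof}

\begin{prop} \label{small}
For $\tau \in I$ we have $\log |F(\tau, \tau)| \leq -4\pi(1-\eps)Ny + O(N^{1/2})$.
\end{prop}

\begin{proof}
We apply the first inequality of Proposition \ref{recurrence} with $\si = \tau$, and then the second with $\si = \tau_l$. Both values of $\si$ are permitted, the latter by Lemma \ref{geometry}. The result is
\[
|F(\tau, \tau)| \leq \|R\|^2 \max_{l, m} |F(\tau_l, \tau_m)| + \|R\| e^{-N},
\]
where $3D \leq l, m < 4D$. The imaginary parts of $\tau_l$ and $\tau_m$ lie in $[2y, 10y]$. So by (\ref{compare}) and positivity of the coefficients, $|F(\tau_l, \tau_m)| \leq e^{32\pi\kappa y} \Phi(2y)$. We now use Proposition \ref{size} (b), together with $\log \|R\| = O(N^{2/5})$ and $Ny = O(N^{3/5})$.
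\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Consider the holomorphic function
\[
g(\tau) = F(\tau, \tau)\, e\big(-(1-\eps)N\tau\big).
\]
We have $|F(\tau, \tau)| \leq \Phi(\im \tau)$ and $y \geq N^{-1/2}$. So Propositions \ref{size} (b) and \ref{small} give
\begin{align*}
\log |g(\tau)| &\leq O(N^{1/2}) && \text{for $\im \tau \geq y$}, \\
\log |g(\tau)| &\leq -2\pi(1-\eps)Ny + O(N^{1/2}) && \text{for $\tau \in I$}, \\
\text{and} \quad \log |g(2iy)| &\geq -4\pi \eps N y.
\end{align*}
The subharmonic function $\log |g|$ is bounded above on the half plane $\im \tau \geq y$, so it is at most the Poisson integral of its boundary values. Seen from the point $2iy$, the segment $I$ has harmonic measure
\[
\frac{\arctan 3 - \arctan 2}{\pi} = \frac{\arctan(1/7)}{\pi} > \frac{1}{25}.
\]
Therefore
\[
-4\pi\eps N y \leq -\tfrac{2\pi}{25}(1-\eps) N y + O(N^{1/2}).
\]
Since $4\eps = 0.04$ and $\frac{2}{25}(1-\eps) = 0.0792$, we conclude that $Ny = O(N^{1/2})$. But $Ny$ has order $N^{3/5}$ and $N$ is arbitrarily large. This contradiction completes the proof.
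\end{proof}

\section{Series with integer coefficients} \label{integer}

From now on $s = 1$ and $t = 2$. Let $R$ be a polynomial of the form (\ref{Rform}), and consider the equation
\begin{align} \label{exact}
f(\tau) + \sum_l r_l f(\tau_l) = 0 \quad \text{for all $\tau \in \HH$}.
\end{align}

\begin{defn}
For $\al \in \R$, let $\A(\al, R)$ be the set of holomorphic functions on $\HH$ that satisfy (\ref{exact}) and have the form $e(\al\tau) \phi(q)$ with $\phi \in \Z((q))$.
\end{defn}

Since $j(\tau_l) = j(\tau)$, this set is a module over $\Z[j]$. The following proposition is a variant of the holonomy bound of \cite{CDT}. That bound rests on a uniformization which requires finite local monodromy. Here $\al$ and the roots of $R$ are arbitrary, and we use Lemma \ref{geometry} instead.

\begin{prop} \label{rank}
The $\Z[j]$-module $\A(\al, R)$ has finite rank.
\end{prop}

\begin{proof}
Let $y$ and $I$ be as in (\ref{segment}). Put $y_0 = y^2/10$, and let $M \geq 1$ be an upper bound for $|j|$ on the line $\im \tau = y_0$. Suppose $f_1, \ldots, f_m \in \A(\al, R)$ are linearly independent over $\Z[j]$, with $m \geq 3$. Let $L$ be a large integer. Implied constants may depend on anything but $L$.

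We consider
\[
f = \sum_{i=1}^m \sum_{k=0}^{2L-1} b_{ik}\, j^k f_i
\]
with integer unknowns $b_{ik}$. All exponents of the series $j^k f_i$ lie in $\nu_0 + \{0, 1, 2, \ldots\}$ for some $\nu_0 = -2L + O(1)$. We require the coefficients of $f$ at the first $mL$ of these exponents to vanish. This is a system of $mL$ linear equations in $2mL$ unknowns. Its coefficients are integers, and by Cauchy's estimate on the line $\im \tau = y_0$ they are $O(e^{2\pi m L y_0} M^{2L})$. By Siegel's lemma (\cite{BG}, Lemma 2.9.1) there is a nonzero solution with $b_{ik} = O(L e^{2\pi m L y_0} M^{2L})$. Hence the maximum $B$ of $|f|$ on the line $\im \tau = y_0$ satisfies
\begin{align} \label{height}
\log B \leq 2\pi m L y_0 + 4L \log M + O(\log L).
\end{align}

By independence $f \neq 0$. Its leading term is $b\, e(\nu\tau)$, where $b$ is a nonzero integer and $\nu \geq (m-2)L - O(1) > 0$. The maximum principle, applied to $e(-\nu\tau) f(\tau)$ as a function of $q$, gives
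\[
|f(\tau)| \leq B e^{-2\pi\nu(\im \tau - y_0)} \quad \text{for $\im \tau \geq y_0$}.
\]
On $I$, equation (\ref{exact}) and Lemma \ref{geometry} improve this to $|f(\tau)| \leq \|R\| B e^{-2\pi\nu(2y - y_0)}$. The segment $I$ has length $y$ and lies in $[0, 1] + iy$. So Jensen's inequality yields
\[
0 \leq \log |b| \leq 2\pi\nu y + \int_0^1 \log |f(\xi + iy)|\, d\xi \leq \log B + 2\pi\nu y_0 - 2\pi\nu y^2 + O(1).
\]
That is, $18\pi y_0 \nu \leq \log B + O(1)$. We insert (\ref{height}), divide by $L$, and let $L \rightarrow \infty$, to find
\[
18\pi y_0 (m - 2) \leq 2\pi y_0 m + 4 \log M.
\]
This bounds $m$ in terms of $R$.
\end{proof}

\section{Factorization of the partition function} \label{factor}

In this section $Z$ is an integral partition function for which $\Om$ is finite. We show that $Z$ is rational.

Since $\om = e(2x) = e(2x')$, the exponents $x$ and $x'$ lie in finitely many classes modulo $\Z$. Let $\V$ be the complex span of the functions $\tau \mapsto Z(\tau, \si)$, for $\si \in \HH$. We have $Z(\tau + 1, \si) = Z(\tau, \si + 1)$ and $Z(-1/\tau, \si) = Z(\tau, -1/\si)$. So $\V$ is stable under $f \mapsto f \circ \ga$ for all $\ga \in \G$.

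We write
\[
Z(\tau, \si) = \sum_{x'} f_{x'}(\tau) e(x'\si) \quad \text{where} \quad f_{x'}(\tau) = \sum_x a(x, x') e(x\tau).
\]
Then $f_{x'} \in e(x'\tau) \Z((q))$, and by dominated convergence
\begin{align} \label{mean}
f_{x'}(\tau) = \lim_{L \rightarrow \infty} \frac{1}{L} \int_0^L Z(\tau, \xi + i)\, e\big(-x'(\xi + i)\big)\, d\xi.
\end{align}

\begin{rmrk} \label{admissible}
Call a series $\sum b_\la e(\la\tau)$ \emph{admissible} if it converges absolutely for large $\im \tau$, and its exponents are real, bounded below, and contained in finitely many classes modulo $\Z$. The admissible series form a ring which contains $\V$ and is stable under $d/dj$. A nonzero admissible series is asymptotic to its leading term as $\im \tau \rightarrow \infty$, uniformly in $\re \tau$. Consequently a $\G$-invariant meromorphic function on $\HH$ which is a quotient of admissible series lies in $\C(j)$.
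\end{rmrk}

\begin{prop} \label{finitedim}
The space $\V$ is finite dimensional and is spanned by the $f_{x'}$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lacunary} to $Q = \prod_{\om \in \Om} (1 - z/\om)$, to obtain $R$ vanishing on $\Om$. By {\bf Z3},
\[
Z(\tau, \si) + \sum_l r_l Z(\tau_l, \si) = \sum_{\text{states}} a\, R(\om)\, e(xw - x'/\si) = 0.
\]
By (\ref{mean}) each $f_{x'}$ satisfies (\ref{exact}), so it lies in $\A(x', R)$. Only finitely many of these modules occur. Hence by Proposition \ref{rank} there is an $m$ such that any $m + 1$ of the $f_{x'}$ are linearly dependent over $\C[j]$.

It follows that the determinant $\det\big(g_i(\ga_k \tau)\big)_{0 \leq i, k \leq m}$ vanishes identically whenever the $\ga_k$ lie in $\G$ and the $g_i$ are among the $f_{x'}$. By multilinearity and convergence the same is true for all $g_i \in \V$. So there is a largest $r \leq m$ for which some determinant
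\[
W(\tau) = \det\big(g_i(\ga_k \tau)\big)_{1 \leq i, k \leq r}, \quad \text{with $g_i \in \V$ and $\ga_k \in \G$},
\]
is not identically zero. We fix such $g_i$ and $\ga_k$.

Let $f \in \V$, and let $W_i$ be obtained from $W$ by replacing $g_i$ with $f$. Maximality of $r$ and Cramer's rule give
\begin{align} \label{cramer}
f(\ga\tau) = \sum_{i=1}^r c_i(\tau) g_i(\ga\tau) \quad \text{for all $\ga \in \G$, where $c_i = W_i / W$}.
\end{align}
For $\delta \in \G$, replacing $(\ga, \tau)$ by $(\ga\delta^{-1}, \delta\tau)$ shows that the functions $c_i(\delta\tau)$ also satisfy (\ref{cramer}). The solution is unique because $W \neq 0$. So the $c_i$ are $\G$-invariant, and they lie in $\C(j)$ by Remark \ref{admissible}.

The exponents of $W_i$ are at least $-r\kappa$, so the order of the pole of $c_i$ at the cusp is bounded independently of $f$. The function $W$ has no zeros with $\im \tau$ large, and so only finitely many in the standard fundamental domain. The remaining poles of $c_i$ lie at these zeros, and have bounded order. Thus the $c_i$ lie in a finite dimensional space independent of $f$. Taking $\ga = 1$ in (\ref{cramer}) shows that $\V$ is finite dimensional.

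A finite dimensional space of functions is closed under pointwise limits. So $f_{x'} \in \V$ by (\ref{mean}), and each $Z(\cdot, \si)$ lies in the span of the $f_{x'}$.
\end{proof}

At this point Theorem \ref{AMthm} suggests that the exponents are rational. We give a proof under our axioms. The use of automorphisms of $\C$ is due to Anderson and Moore \cite{AM}.

\begin{prop} \label{rationalexp}
All exponents $x$ and $x'$ of $Z$ are rational.
\end{prop}

\begin{proof}
Let $f = e(\al\tau)\phi(q)$ be one of the $f_{x'}$, with $\al = x'$ and $0 \neq \phi \in \Z((q))$. The functions $f \circ \ga$ span a subspace of $\V$. Forming the Wronskian of a basis with respect to $d/dj$, we see that $f$ satisfies a monic linear differential equation in $d/dj$. Its coefficients are $\G$-invariant, so they lie in $\C(j)$ by Remark \ref{admissible}.

After division by $e(\al\tau)$ this equation is an identity in $\C((q))$, in which $q\frac{d}{dq}$ acts on $\phi$ as $q\frac{d}{dq} + \al$. Apply a field automorphism $\iota$ of $\C$ to the coefficients. It fixes $\phi$ and $j$. We deduce that
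\[
f^\iota(\tau) = e(\beta\tau) f(\tau), \quad \text{where $\beta = \iota(\al) - \al$},
\]
also satisfies a monic linear differential equation over $\C(j)$. All the functions $f^\iota \circ \ga$ satisfy the same equation, so they span a finite dimensional space. Hence the functions $e(\beta \cdot \ga\tau) = f^\iota(\ga\tau) / f(\ga\tau)$ all lie in one finitely generated field extension of $\C$.

Exponentials of rational functions with pairwise nonconstant differences are linearly independent over $\C(\tau)$, as one sees by differentiating a shortest relation. So if $\beta \neq 0$, the functions $e(-\beta/(\tau + k))$ for $k \in \Z$ are algebraically independent over $\C$. This is impossible, and therefore $\iota(\al) = \al$ for every $\iota$. Thus $x'$ is rational, and so is each $x \in x' + \Z$.
\end{proof}

We need the following result, which is Theorem 1.0.1 of \cite{CDT}.

\begin{thm}[Calegari, Dimitrov, and Tang] \label{CDTthm}
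Let $p$ be a positive integer, and let $f \in \Z[[q^{1/p}]]$ be holomorphic on $\HH$. Suppose that $f$ transforms as a modular form of integer weight under a finite index subgroup of $\G$, and is meromorphic at the cusps. Then $f$ is a modular form for a congruence subgroup.
\end{thm}

\begin{prop} \label{congruence}
Every element of $\V$ is meromorphic at the cusps and invariant under a congruence subgroup.
\end{prop}

\begin{proof}
By Proposition \ref{rationalexp} the exponents have a common denominator $p$. Every element of $\V$ is thus a Laurent series in $q^{1/p}$. Since $\V$ is $\G$-stable, this gives meromorphy at the cusps.

Let $f = f_{x'}$. Then $f(-1/w)$ has period $p$ in $w$. Apply Lemma \ref{lacunary} to $Q = 1 - z^p$, to obtain $R$. Each power $f^{pk}$ with $k \geq 1$ lies in $\Z((q))$ and satisfies (\ref{exact}), so it lies in $\A(0, R)$. By Proposition \ref{rank} these powers are linearly dependent over $\Z[j]$. Hence $f$ is algebraic over $\C(j)$. The functions $f \circ \ga$ are roots of one polynomial over $\C(j)$, so the stabilizer of $f$ has finite index in $\G$.

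Theorem \ref{CDTthm} now applies to $\eta^{24k} f$ for large $k$, where $\eta$ is the Dedekind eta function. So $f$ is invariant under a congruence subgroup. Finitely many $f_{x'}$ span $\V$, and the claim follows.
\end{proof}

We can now characterize the bounded case.

\begin{thm} \label{bounded}
An integral partition function is rational if and only if $\Om$ is finite.
\end{thm}

\begin{proof}
Suppose $\Om$ is finite, and let $\chi_1, \ldots, \chi_n$ be a basis of $\V$. Then $Z = \sum_i \chi_i(\tau) \psi_i(\si)$ for unique functions $\psi_i$. Evaluation at $n$ suitable values of $\tau$ shows that each $\psi_i$ is a linear combination of functions $Z(\tau, \cdot)$. Proposition \ref{congruence} applies to the $\chi_i$, and by symmetry to the $\psi_i$. So $Z$ is rational.

Conversely a rational $Z$ has an integer period in each variable. Its exponents then have bounded denominators, and $\Om$ is finite.
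\end{proof}

Theorems \ref{dichotomy} and \ref{bounded} together prove Theorem \ref{mainthm}.

\section{Level spacing in unitary theories} \label{spacing}

In this section we prove Corollary \ref{gapcor}. Apart from its partition function we use only one feature of the theory. Its state space is a unitary representation of two commuting Virasoro algebras with $c, \ov{c} > 0$, on which $L_0$ and $\ov{L}_0$ are diagonalizable and non negative.

Let $v \neq 0$ have weights $(h, \ov{h})$. Its scaling dimension is $\D = h + \ov{h}$ and its spin is $J_0 = h - \ov{h} \in \Z$, so $|J_0| \leq \D$. For $m \geq 2$ the Virasoro relations give
\[
\|L_{-m} v\|^2 = \|L_m v\|^2 + \Big(2mh + \frac{c}{12}(m^3 - m)\Big) \|v\|^2 > 0,
\]
and likewise for $\ov{L}_{-m}$. So $L_{-m} \ov{L}_{-n} v \neq 0$ for all $m, n \geq 2$. Taking $m - n = J - J_0$, we obtain states of spin $J$ with dimensions
\[
\D + |J - J_0| + 4 + 2k \quad \text{for $k = 0, 1, 2, \ldots$}.
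\]
If $2\D + |J| + 4 \leq X$ then one of these dimensions lies in $[X, X+2)$. It is congruent to $\D$ modulo $\Z$. Hence the number $\mu(X)$ of distinct dimensions of spin $J$ in $[X, X+2)$ satisfies
\[
\mu(X) \geq K\Big(\frac{X - |J| - 4}{2} - \frac{c + \ov{c}}{24}\Big).
\]
As $Z$ is not rational, Theorem \ref{mainthm} shows that $\limsup \mu(X)/X^{1/6} = \infty$. When $\mu(X) \geq 2$, two consecutive dimensions in $[X, X+2)$ differ by at most $2/(\mu(X) - 1)$. Corollary \ref{gapcor} follows.

\section{The free boson} \label{boson}

For $r > 0$ the free boson on a circle has partition function
\[
Z_r(\tau, \si) = \frac{1}{\eta(\tau)\eta(\si)} \sum_{m, n \in \Z} e\Big(\frac{(n/r + mr)^2}{4}\tau + \frac{(n/r - mr)^2}{4}\si\Big).
\]
Axiom {\bf Z3} follows from Poisson summation, and $Z_r$ is integral. Its energies are the numbers
\[
\frac{1}{2}\Big(\frac{n^2}{r^2} + m^2 r^2\Big) - \frac{1}{12} + k, \quad \text{where $m, n \in \Z$ and $k = 0, 1, 2, \ldots$}.
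\]
The theory has conserved currents of weight $1$, so Theorem \ref{PQRthm} has no bearing on it, nor on its tensor product with any other theory.

If $r^2$ is rational then $K(E)$ is bounded, and $Z_r$ is a finite sum of products of theta functions divided by $\eta$.

If $r^2$ is transcendental then distinct pairs $(|m|, |n|)$ give distinct classes modulo $\Z$. Counting lattice points in a quarter of an ellipse gives $K(E) \sim \pi E / 2$.

If $r^2 = \sqrt{2}$ then the energies are $(n^2 + 2m^2)/\sqrt{8} - 1/12 + k$. Their classes modulo $\Z$ correspond bijectively to the integers represented by $n^2 + 2m^2$. By the theorem of Bernays \cite{Bernays}, the number of such integers up to $X$ is asymptotic to a positive constant times $X/\sqrt{\log X}$. Hence $K(E)$ has order $E/\sqrt{\log E}$.

The last example is a non rational theory with $K(E) = o(E)$. So if $\delta_0$ denotes the supremum of the exponents $\delta$ for which $K(E) = O(E^\delta)$ forces $K$ to be bounded, we have
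\[
1/6 \leq \delta_0 \leq 1,
\]
and the exponent $1$ itself does not have this property. We do not know the value of $\delta_0$.

\begin{thebibliography}{99}

\bibitem{AM}
Anderson, G., Moore, G.:
\newblock Rationality in conformal field theory.
\newblock Comm. Math. Phys. \textbf{117}, 441-450 (1988)

\bibitem{Andre}
Andr\'{e}, Y.:
\newblock Sur la conjecture des $p$-courbures de Grothendieck-Katz et un probl\`{e}me de Dwork. In: \emph{Geometric aspects of Dwork theory}.
\newblock Berlin: Walter de Gruyter, 2004, pp. 55-112

\bibitem{Bernays}
Bernays, P.:
\newblock \"{U}ber die Darstellung von positiven, ganzen Zahlen durch die primitiven, bin\"{a}ren quadratischen Formen einer nicht-quadratischen Diskriminante.
\newblock Dissertation, G\"{o}ttingen, 1912

\bibitem{BG}
Bombieri, E., Gubler, W.:
\newblock \emph{Heights in Diophantine Geometry}.
\newblock Cambridge: Cambridge University Press, 2006

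\bibitem{CDT}
Calegari, F., Dimitrov, V., Tang, Y.:
\newblock The unbounded denominators conjecture.
\newblock J. Amer. Math. Soc. \textbf{38}, 627-702 (2025)

\bibitem{Cardy}
Cardy, J.:
\newblock Operator content of two-dimensional conformally invariant theories.
\newblock Nuclear Phys. B \textbf{270}, 186-204 (1986)

\bibitem{DLN}
Dong, C., Lin, X., Ng, S.-H.:
\newblock Congruence property in conformal field theory.
\newblock Algebra Number Theory \textbf{9}, 2121-2166 (2015)

\bibitem{EL}
Eberhardt, L., Levine, N.:
\newblock Classification of $c = 1$ CFTs.
\newblock \texttt{arXiv:2609.16111}

\bibitem{GP}
Ganguly, S., Pal, S.:
\newblock Bounds on the density of states and the spectral gap in CFT$_2$.
\newblock Phys. Rev. D \textbf{101}, 106022 (2020)

\bibitem{MP}
Mukhametzhanov, B., Pal, S.:
\newblock Beurling-Selberg extremization and modular bootstrap at high energies.
\newblock SciPost Phys. \textbf{8}, 088 (2020)

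\bibitem{MZ}
Mukhametzhanov, B., Zhiboedov, A.:
\newblock Modular invariance, tauberian theorems and microcanonical entropy.
\newblock J. High Energy Phys. \textbf{10}, 261 (2019)

\bibitem{PQR}
Pal, S., Qiao, J., van Rees, B.:
\newblock Universality of the microcanonical entropy at large spin.
\newblock \texttt{arXiv:2505.02897}

\bibitem{Ransford}
Ransford, T.:
\newblock \emph{Potential Theory in the Complex Plane}.
\newblock Cambridge: Cambridge University Press, 1995

\bibitem{Vafa}
Vafa, C.:
\newblock Toward classification of conformal theories.
\newblock Phys. Lett. B \textbf{206}, 421-426 (1988)

\bibitem{Zhu}
Zhu, Y.:
\newblock Modular invariance of characters of vertex operator algebras.
\newblock J. Amer. Math. Soc. \textbf{9}, 237-302 (1996)

\end{thebibliography}
\end{document}
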